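\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bQ{\mathbb Q}
\newcommand\bP{\mathbb P}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\fg{\mathfrak g}
\newcommand\db{\bar\partial}
\newcommand\ddb{i\partial\bar\partial}
\newcommand\ct{\mathbin{\lrcorner}}
\newcommand\End{\operatorname{End}}

\begin{document}

\title{ISOTRIVIALITY OF PLURINEGATIVE FAMILIES OF K\"AHLER MANIFOLDS}
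\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F$ be a smooth fibre of a fibration $f:X\to S$ of a compact complex manifold. When $X$ is K\"ahler, Campana [C06] proved that $f$ is isotrivial if $F$ is a hyperk\"ahler manifold without algebraic factor, a non-projective torus irreducible in weight $2$, or the Kummer manifold of such a torus. We prove that $X$ need not be K\"ahler: a Hermitian form with $\ddb\omega\le0$, for instance a pluriclosed one, is enough. With the opposite sign the statement is false. We also replace the three cases by a single Hodge-theoretic condition on $F$, and show that this condition is necessary as well as sufficient when $c_1(F)=0$. The main tool is a concavity property of the volume of the fibres. It forces the monodromy to fix a K\"ahler class, although $X$ may have none.

We first fix the terminology.

\subsection{Manifolds rigid in weight $2$.}

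Let $F$ be a compact connected K\"ahler manifold of dimension $n\ge2$, with tangent bundle $\cT_F$. A {\it K\"ahler substructure} is a rational Hodge substructure $W\subset H^2(F,\bQ)$ such that $W_\bR$ contains a K\"ahler class. A class $v\in H^1(F,\cT_F)$ {\it kills} $W$ if the contraction $v\ct w\in H^{p-1,q+1}(F)$ vanishes for all $(p,q)$ and all $w\in W^{p,q}$.

\begin{definition}
$F$ is rigid in weight $2$ if no non-zero class in $H^1(F,\cT_F)$ kills a K\"ahler substructure.
\end{definition}

The following terms are those of [C06]. A {\it hyperk\"ahler} manifold is a simply connected compact K\"ahler manifold with a holomorphic symplectic form. It is a product of irreducible ones, which have $h^{2,0}=1$, and it is {\it without algebraic factor} if none of them is projective. A torus $T$ is {\it irreducible in weight $2$} if each rational Hodge substructure $W\subset H^2(T,\bQ)$ has $W^{2,0}=0$ or $W^{2,0}=H^{2,0}(T)$. The {\it Kummer manifold} of $T$ is obtained by blowing up the $2$-torsion points and dividing by $\pm1$. Chern classes are taken with real coefficients.

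\subsection{Fibrations and plurinegative families.}

A {\it family} is a proper holomorphic submersion $f:X\to S$ between connected complex manifolds, with connected fibres $X_s$ of dimension $n$.

\begin{definition}
The family is plurinegative if $X$ carries a smooth real $(1,1)$-form $\omega$, positive definite on the fibres, such that $\ddb\omega\le0$ on every complex tangent $2$-plane of $X$.
\end{definition}

This property is stable under base change. It holds if $X$ is K\"ahler, or merely {\it pluriclosed} ($\omega>0$ and $\partial\db\omega=0$). For example, principal torus bundles over a curve are pluriclosed, and in general not K\"ahler. See [AGL23] for plurinegative metrics.

We call $S$ {\it parabolic} if every smooth plurisubharmonic function on $S$ which is bounded above is constant. This is true of $\bC^m$, and of any dense Zariski open subset of a compact connected manifold.

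A {\it fibration} is a holomorphic surjection $f:X\to S$ with connected fibres, from a compact connected complex manifold to a reduced complex space. Its {\it smooth fibres} are those over the set $S^*$ of smooth points of $S$ which are regular values. They form a family over the parabolic manifold $S^*$. The fibration is {\it isotrivial} if its fibres over some dense Zariski open set are all isomorphic.

\subsection{The main results.}

\begin{theorem}\label{main}
Let $f:X\to S$ be a plurinegative family over a parabolic base. Assume that one fibre $F=X_{s_0}$ is K\"ahler and rigid in weight $2$. Then $f$ is a holomorphic fibre bundle over a Zariski open set containing $s_0$, and over all of $S$ if $c_1(F)=0$.

The assumption on $F$ holds in each of the following cases:

1. $F$ is hyperk\"ahler without algebraic factor.

2. $F$ is a non-projective torus which is irreducible in weight $2$, or for which $\End(F)\otimes\bQ$ is $\bQ$ or an imaginary quadratic field.

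3. $F$ is the Kummer manifold of a torus as in 2.

4. $F$ has a finite \'etale cover $Y\times T$, with $Y$ as in 1 and $T$ as in 2. One of the two factors may be a point.
\end{theorem}

In particular, Th\'eor\`eme 1.1 of [C06] holds for every compact complex manifold $X$ with a Hermitian form satisfying $\ddb\omega\le0$. Among manifolds with $c_1=0$, the condition on the fibre cannot be weakened, even for K\"ahler $X$:

\begin{theorem}\label{conv}
Let $F$ be a compact connected K\"ahler manifold with $c_1(F)=0$. The following are equivalent:

(a) $F$ is rigid in weight $2$.

(b) Every plurinegative family over a parabolic base having $F$ as a fibre is a holomorphic fibre bundle.

(c) Every fibration of a compact K\"ahler manifold having $F$ as a smooth fibre is isotrivial.
\end{theorem}

The K\"ahler hypothesis on $X$ is replaced by the following result, in which the fibres are arbitrary.

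\begin{theorem}\label{vol}
Let $f:X\to S$ be a plurinegative family, with form $\omega$, having one K\"ahler fibre. Then:

1. All fibres are K\"ahler. There is a unique K\"ahler class $a(s)$ on $X_s$ such that $\int_{X_s}a(s)\wedge\gamma=\int_{X_s}\omega\wedge\gamma$ for all closed $(n-1,n-1)$-forms $\gamma$.

2. The function $u(s)=\big(\int_{X_s}a(s)^n\big)^{1/n}$ is smooth and plurisuperharmonic.

3. If $u$ is constant, in particular if $S$ is parabolic, then $a$ is a flat section of $R^2f_*\bR$.
\end{theorem}

The proofs occupy \S\S\ref{srestr}--\ref{sconv}.

\begin{remark}
The sign of $\ddb\omega$ cannot be reversed. Any hyperk\"ahler manifold is a fibre of a twistor family $f:Z\to\bP^1$, which is not isotrivial. The K\"ahler forms of the fibres define a form $\omega\ge0$ on $Z$ with $\ddb\omega=f^*\rho\wedge\omega\ge0$, where $\rho$ is an area form (see [KV98], [Ve14]).

The hypothesis on the base cannot be omitted either. Any torus is a fibre of a tautological family over a Siegel space (see \S\ref{sconv}), which is K\"ahler and not locally trivial.

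Corollary \ref{finite} gives a sense in which plurinegativity is also necessary. On the other hand, we do not claim that rigidity in weight $2$ is necessary when $c_1(F)\ne0$.
\end{remark}

\subsection{Motivation: non-K\"ahler total spaces.}

The isotriviality problem is studied in [C06], and later in [MP07] and [C26], for total spaces which are K\"ahler or in Fujiki's class $\mathcal C$. The twistor example, given in [C06], shows that some hypothesis on $X$ is needed, and raises the question of which one.

The closest results known to us outside $\mathcal C$ concern particular manifolds. Verbitsky [Ve14] showed that a non-K\"ahler twistor space of a compact anti-self-dual $4$-manifold, such as that of a $K3$ surface, is not pluriclosed. Fino, Grantcharov and Verbitsky [FGV25] proved the same for suspensions of hyperbolic automorphisms of hyperk\"ahler manifolds. For these suspensions and for hyperk\"ahler twistor spaces, Theorem \ref{vol} gives a common reason: there is no flat K\"ahler class.

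The first assertion of Theorem \ref{vol} fails for arbitrary families, by Hironaka's example. If one fibre of an arbitrary family is K\"ahler with $c_1=0$, Liu and Shen [LS26] show that all fibres are in $\mathcal C$. We do not use their result.

\begin{remark}
The arguments of \S\ref{srestr} are adapted from Chiose [Ch14], [Ch16] and Popovici [P16]. Once a flat K\"ahler class is available, \S\ref{scrit} follows the plan of [C06]: invariant classes, then a local Torelli argument. The families of tori in \S\ref{sconv} come from Kuga's construction (see [Mu69]), applied to a real polarization. The comparison of Hodge types in Lemma \ref{tori} is of a kind familiar for abelian schemes ([D71], \S4.4).
\end{remark}

\section{Restriction of the metric to a K\"ahler fibre.}\label{srestr}

In this section $F$ is a compact K\"ahler manifold of dimension $n$, with K\"ahler form $\kappa$. We identify classes of top degree with their integrals. If $\omega$ is a Hermitian form and $\beta$ a $(2,0)$-form, then on every complex $p$-plane
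\begin{equation}\label{pos}
(\omega+\beta+\bar\beta)^p=\sum_{0\le 2k\le p}\frac{p!}{k!\,k!\,(p-2k)!}\;\omega^{p-2k}\wedge\beta^k\wedge\bar\beta^k,
\end{equation}
and each term of the sum is non-negative.

\begin{proposition}\label{class}
Let $\omega$ be a Hermitian form on $F$ with $\ddb\omega\le0$. Then $\partial\db\omega=0$. Put $\beta=-\db^*G\partial\omega$, where $G$ is the Green operator of the $\db$-Laplacian of $\kappa$. Then $\partial\beta=0$ and $\db\beta=-\partial\omega$, so that $\Omega=\omega+\beta+\bar\beta$ is closed. Its class $a$ is a K\"ahler class, independent of $\kappa$, and
$$\int_F\beta\wedge\bar\beta\wedge\omega^{n-2}\le a^n.$$
\end{proposition}

\begin{proof}
At each point, $\ddb\omega\wedge\kappa^{n-2}$ is a positive multiple of the average of $\ddb\omega$ over the complex $2$-planes. Its integral over $F$ is zero. So $\ddb\omega$ vanishes on every $2$-plane, and is zero by polarization.

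Now $\partial\omega$ is $\db$-closed and has no harmonic part, whence $\db\beta=-\partial\omega$. The K\"ahler identities give $\beta=\partial\db^*G\omega$. Thus $\partial\beta=0$, and $\Omega$ has the same harmonic part as $\omega$. So $a$ has type $(1,1)$. By duality it is characterized by the equalities $\int a\wedge\gamma=\int\omega\wedge\gamma$, for $\gamma$ closed of type $(n-1,n-1)$.

By [DP04], the K\"ahler cone is a connected component of the set of real $(1,1)$-classes whose top power is positive on every irreducible analytic subset. By (\ref{pos}), applied to $\Omega+r\kappa$, this set contains $a+r[\kappa]$ for all $r\ge0$. These classes are K\"ahler for large $r$, hence for $r=0$. The last inequality follows from (\ref{pos}) with $p=n$.
\end{proof}

\begin{proposition}\label{current}
Let $\Omega'$ be a closed real $2$-form on $F$ whose $(1,1)$-part $\omega$ is positive definite. There is a closed $(1,1)$-current $R\ge\omega/n$ with $\int R\wedge\omega^{n-1}\le\int\Omega'^{\,n}$.
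\end{proposition}

\begin{proof}
The equation $d\Omega'=0$ implies $\partial\db\omega=0$. Let $\Omega$ and $a$ be as in \ref{class}, and let $\alpha_0\in a$ be a K\"ahler form. We have $\Omega'=\Omega+\sigma+\bar\sigma$ with $\sigma$ a holomorphic $2$-form. So (\ref{pos}) gives $\int\Omega'^{\,n}=\int(\alpha_0+\sigma+\bar\sigma)^n\ge a^n$.

We use Lamari's lemma ([La99], Lemme 3.3): if a smooth real $(1,1)$-form $\theta$ satisfies $\int\theta\wedge g^{n-1}\ge0$ for all Hermitian forms $g$ with $\partial\db g^{n-1}=0$, then $\theta+\ddb\psi\ge0$ for some distribution $\psi$.

Given such a $g$, put $\mu=\omega\wedge g^{n-1}$. By [Y78] there is a K\"ahler form $\alpha\in a$ with $\alpha^n=c\mu$, where $c=a^n/\int\mu$. Let $\tau=n\,\alpha^{n-1}\wedge\omega/\alpha^n$ be the trace of $\omega$ with respect to $\alpha$. Then $\omega\le\tau\alpha$, and
$$\int\tau\mu=\frac nc\int\alpha^{n-1}\wedge\omega=\frac nc\,a^n=n\int\mu.$$
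By the Cauchy--Schwarz inequality,
$$\int\alpha_0\wedge g^{n-1}=\int\alpha\wedge g^{n-1}\ge\int\frac\mu\tau\ge\frac{(\int\mu)^2}{\int\tau\mu}=\frac1n\int\omega\wedge g^{n-1}.$$
Lamari's lemma for $\alpha_0-\omega/n$ gives a current $R\in a$ with $R\ge\omega/n$. Finally (\ref{pos}), with $p=n-1$, gives $\int R\wedge\omega^{n-1}\le\int R\wedge\Omega^{n-1}=a^n$.
\end{proof}

\section{The volume of the fibres.}\label{svol}

Let $f:X\to\Delta$ be a plurinegative family over a disc with coordinate $t$. A smooth trivialization identifies the fibres with a fixed manifold $M$, carrying complex structures $J(t)$. Subscripts $t$ and $\bar t$ on forms, classes and functions denote derivatives.

The set $U\subset\Delta$ over which the fibres are K\"ahler is open, and locally on $U$ the K\"ahler forms can be chosen to vary smoothly [KS60]. Since the Hodge numbers are locally constant on $U$, the harmonic projectors and Green operators vary smoothly as well. Hence so do the objects $\beta(t)$, $\Omega(t)$ and $a(t)$ which \ref{class} attaches to $\omega(t)=\omega|_{X_t}$.

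The Hodge bundles $\cF^2=H^{2,0}$ and $\cF^1=H^{2,0}\oplus H^{1,1}$ are holomorphic. So they are stable under $\partial/\partial\bar t$, and their conjugates are stable under $\partial/\partial t$. We use the Hodge--Riemann norms: $\|x\|^2=a^{n-2}x\bar x$ on $H^{2,0}$, and $\|x\|^2=-a^{n-2}x\bar x$ on the primitive part of $H^{1,1}$.

\begin{proposition}\label{hess}
On $U$, write $a_t=\lambda a+b_0+\bar c$, with $\lambda\in\bC$, $b_0\in H^{1,1}$ primitive and $c\in H^{2,0}$. The function $u=(a^n)^{1/n}$ satisfies
\begin{equation}\label{key}
u_t=\lambda u,\qquad u_{t\bar t}=-u^{1-n}\Big((n-1)\big(\|b_0\|^2+\|c\|^2\big)+a^{n-1}e\Big),
\end{equation}
where $e$ is the class of a closed semi-positive $(1,1)$-form on $X_t$.
\end{proposition}

\begin{proof}
The class $a$ lies in $\overline{\cF^1}$, hence so does $a_t$. This justifies the decomposition of $a_t$. We work locally on $U$.

$\bullet$ {\it The form $\Theta=\ddb\omega$.} By \ref{class} it vanishes on the fibres. Fix a vertical $(1,0)$-vector $z$. The Hermitian form $(x,y)\mapsto\Theta(x,z,\bar y,\bar z)$ on $\cT_X$ is semi-definite, and every vertical vector is isotropic for it. So it vanishes whenever $y$ is vertical. Polarizing in $z$, we get $\Theta(x,z,\bar y,\bar z')=0$ for all $x$ and all vertical $y,z,z'$. Since $\Theta$ is real, it vanishes as soon as three of its arguments are vertical. Therefore
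$$\Theta=i\,dt\wedge d\bar t\wedge\theta,$$
where $\theta$ is a semi-negative $(1,1)$-form on each fibre.

$\bullet$ {\it Two equations in cohomology.} Extend the forms $\beta(t)$ to a smooth $(2,0)$-form $\beta$ on $X$. Put $\Omega=\omega+\beta+\bar\beta$ and $\eta=\partial\omega+d\beta$. On $X$ we have
$$d\Omega=\eta+\bar\eta,\qquad d\eta=\db\partial\omega=-dt\wedge d\bar t\wedge\theta.$$
The form $\eta$ vanishes on the fibres. So we can write
$$\eta=dt\wedge\varphi+d\bar t\wedge\psi+dt\wedge d\bar t\wedge\chi,$$
where $\varphi,\psi,\chi$ are forms on $M$ depending on $t$. Here $\varphi$ and $\psi$ are the restrictions to the fibres of $\xi\ct\eta$ and $\bar\xi\ct\eta$, for any lift $\xi$ of $\partial/\partial t$. We may take $\xi$ of type $(1,0)$. As $\eta$ has type $(3,0)+(2,1)$, the form $\varphi$ has type $(2,0)+(1,1)$, and $\psi$ has type $(2,0)$.

The equation for $d\eta$ reads
$$d_M\varphi=d_M\psi=0,\qquad \theta=\varphi_{\bar t}-\psi_t-d_M\chi.$$
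The equation for $d\Omega$ gives $a_t=[\varphi]+[\bar\psi]$, with $[\varphi]\in\cF^1$ and $[\psi]\in\cF^2$. Comparing types, we find $[\psi]=c$ and $[\varphi]=b$, where $b:=\lambda a+b_0$. With $e=-[\theta]$ we have obtained
\begin{equation}\label{syst}
a_t=b+\bar c,\qquad b_{\bar t}=c_t-e.
\end{equation}

$\bullet$ {\it The volume $\nu=a^n$.} For reasons of type, $a^{n-1}c=0$ and $a^{n-2}bc=0$. Differentiating the first identity gives $a^{n-1}c_t=-(n-1)\|c\|^2$. So (\ref{syst}) yields $\nu_t=n\,a^{n-1}b=n\lambda\nu$, and then
\begin{align*}
\nu_{t\bar t}&=n(n-1)\,a^{n-2}(\bar b+c)\,b+n\,a^{n-1}(c_t-e)\\
&=n(n-1)\big(|\lambda|^2\nu-\|b_0\|^2-\|c\|^2\big)-n\,a^{n-1}e.
\end{align*}
We substitute in
$u_{t\bar t}=\frac1n\,u^{1-n}\big(\nu_{t\bar t}-\frac{n-1}n\,|\nu_t|^2/\nu\big)$.
The terms in $|\lambda|^2$ cancel, and (\ref{key}) follows.
\end{proof}

\begin{proposition}\label{all}
If $U$ is not empty, then $U=\Delta$.
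\end{proposition}

\begin{proof}
Otherwise $U$ has a boundary point in $\Delta$. Take any such point as the origin of the coordinate $t$. The fibre $X_0$ is not K\"ahler.

We first claim that no closed real $2$-form $\Omega'$ on $M$ has positive definite $(1,1)$-part for $J(0)$. If one did, its $(1,1)$-part $\omega'(t)$ for $J(t)$ would be positive definite for small $t$. For such $t\in U$, Proposition \ref{current} gives closed $(1,1)$-currents $R(t)\ge\omega'(t)/n$ of uniformly bounded mass. A weak limit, as $t\to0$, is a closed $(1,1)$-current $R\ge\omega'(0)/n$ on $X_0$. A compact complex manifold with such a current is in $\mathcal C$ ([DP04], Theorem 3.4). A manifold in $\mathcal C$ with a pluriclosed metric is K\"ahler [Ch14]. Since $\omega'(0)$ is pluriclosed, this proves the claim.

Apply the claim to $\Omega(t)$, for $t\in U$ small. For a real unit tangent vector $x$ we have, uniformly,
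$$\Omega(t)\big(x,J(0)x\big)=\omega(t)\big(x,J(t)x\big)+O\big(|t|\,(1+\sup|\beta(t)|)\big).$$
The left side is $\le0$ for some $x$. Hence $1+\sup|\beta(t)|\ge\varepsilon/|t|$ for a constant $\varepsilon>0$.

On the other hand, $\db\beta(t)=-\partial\omega(t)$ is uniformly bounded. For a smooth function $h$ on a ball of $\bC^n$, the Bochner--Martinelli formula bounds $|h|$ on a smaller ball by $C(\|h\|_{L^2}+\sup|\db h|)$. Apply this to the coefficients of $\beta(t)$, in finitely many holomorphic product charts of $X$ covering $X_0$. With the inequality in \ref{class}, we get $\sup|\beta(t)|\le C\,(1+u(t)^{n/2})$. Therefore, for some $\varepsilon'>0$,
\begin{equation}\label{pole}
u(t)\ge\varepsilon'\,|t|^{-2/n}\qquad\text{for } t\in U \text{ near } 0.
\end{equation}

In particular $u$ tends to $+\infty$ at every boundary point of $U$ in $\Delta$. By (\ref{key}), the function equal to $-u$ on $U$ and to $-\infty$ elsewhere is thus subharmonic on $\Delta$, and it is not identically $-\infty$. Its maximum on $|t|=r$ is a finite convex function of $\log r$. So this maximum is at least $A\log r-B$ for small $r$, with constants $A,B$. This contradicts (\ref{pole}).
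\end{proof}

\noindent{\bf Proof of Theorem \ref{vol}:} Any two points of $S$ are joined by a chain of holomorphic discs. So assertion 1 follows from \ref{all} and \ref{class}. The section $a$ is smooth, for the reason given at the start of this section. Assertion 2 follows from (\ref{key}) on each disc. If $u$ is constant, then (\ref{key}) gives $\lambda=0$, $b_0=0$ and $c=0$ on each disc, so the real section $a$ is flat. If $S$ is parabolic, the negative plurisubharmonic function $-u$ is constant.\hfill$\square$

\section{Isotriviality criterion.}\label{scrit}

The next lemma is the weight $2$ case of the theorem of the fixed part ([G70], [S73]). We include a proof, since the polarization is only real and the base only parabolic.

\begin{lemma}\label{fixed}
Let $f:X\to S$ be a family over a parabolic base. Assume that a flat section $a$ of $R^2f_*\bR$ is a K\"ahler class on every fibre. Then the Hodge components of any global flat section $w$ of $R^2f_*\bR$ are flat.
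\end{lemma}

\begin{proof}
Subtracting a constant multiple of $a$, we may assume $w$ primitive. Write $w=\sigma+y+\bar\sigma$, with $\sigma\in H^{2,0}$ and $y\in H^{1,1}$. The form $Q(x,x')=a^{n-2}xx'$ is flat. Put $N=Q(\sigma,\bar\sigma)=Q(\sigma,w)$. The number $Q(w,w)=2N-\|y\|^2$ is constant.

Restrict to a disc, and put $p=\sigma_t$ and $r=\sigma_{\bar t}$. Then $r\in H^{2,0}$. Griffiths transversality gives $p\in\cF^1$, while $p=-(y+\bar\sigma)_t\in\overline{\cF^1}$. So $p$ has type $(1,1)$. It is primitive because $a^{n-1}\sigma=0$. The two expressions for $N$ give
$$N_t=Q(\sigma,\bar r)=Q(p,y).$$
Differentiating $Q(\sigma,\bar p)=0$ with respect to $t$ gives $Q(\sigma,(\bar\sigma)_{t\bar t})=\|p\|^2$. Hence
$$N_{t\bar t}=\|r\|^2+\|p\|^2.$$
Let $P=N+|Q(w,w)|+1$. Then $\|\sigma\|^2\le P$ and $\|y\|^2\le2P$. So $|P_t|^2\le P\|r\|^2$ and $|P_t|^2\le2P\|p\|^2$, and therefore $PP_{t\bar t}\ge\frac32|P_t|^2$. This says that $-P^{-1/2}$ is plurisubharmonic on $S$. Being negative, it is constant. Thus $p=r=0$.
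\end{proof}

\begin{proposition}\label{local}
Under the assumptions of Theorem \ref{main}, the family is trivial near $s_0$.
\end{proposition}

\begin{proof}
Let $W\subset H^2(F,\bQ)$ be the space of monodromy invariant classes. By \ref{vol} and \ref{fixed}, it is a K\"ahler substructure, and each $w\in W^{p,q}$ has type $(p,q)$ on all fibres.

Recall that the Kuranishi space $B$ of $F$ is a germ in the harmonic space representing $H^1(F,\cT_F)$. Its point $z$ corresponds to a Beltrami form $z+O(|z|^2)$. Near $s_0$, our family is induced by a holomorphic germ $(S,s_0)\to(B,0)$. Suppose that this germ is not constant. On a suitable disc through $s_0$, the structure $J(t)$ is then given by a Beltrami form $t^kv+O(|t|^{k+1})$, with $k\ge1$ and $v\ne0$ harmonic.

Let $w\in W^{p,q}$, with $p\ge1$, be represented by a closed $(p,q)$-form $w_0$ on $F$. The component of $w_0$ of type $(p-1,q+1)$ for $J(t)$ is $\pm t^k\,v\ct w_0+O(|t|^{k+1})$. By harmonic projection, any class of type $(n-p+1,n-q-1)$ on $F$ is the class of $\gamma(0)$, for a smooth family of closed forms $\gamma(t)$ having this type for $J(t)$. Since the class $w$ has type $(p,q)$ for $J(t)$,
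$$0=\int w_0\wedge\gamma(t)=\pm t^k\int(v\ct w_0)\wedge\gamma(0)+O(|t|^{k+1}).$$
By duality, $v\ct w=0$. So $v$ kills $W$, which contradicts rigidity in weight $2$.
\end{proof}

\begin{lemma}\label{spread}
Let $f:X\to S$ be a family whose fibres near $s_0$ are all isomorphic. Then $f$ is a holomorphic fibre bundle over a Zariski open set containing $s_0$. If all fibres are K\"ahler with $c_1=0$, it is one over $S$.
\end{lemma}

\begin{proof}
A family with isomorphic fibres is locally trivial [FG65]. So the Kodaira--Spencer morphism of coherent sheaves $\cT_S\to R^1f_*\cT_{X/S}$ vanishes near $s_0$. The support $Z$ of its image is a closed analytic subset which misses $s_0$. Outside $Z$, local holomorphic vector fields on $S$ lift to $X$, and their flows trivialize $f$ locally.

In the second case, each fibre has a finite \'etale cover with trivial canonical bundle [Be83]. This cover extends to the neighbouring fibres, and its canonical bundle stays trivial because $h^{n,0}$ is constant. For these covers, $h^1(\cT)=h^{n-1,1}$ is constant. Now $\cT_{X/S}$ is a direct summand of the direct image of their relative tangent bundle. By semicontinuity for both summands, $h^1(X_s,\cT_{X_s})$ is locally constant. By Grauert's theorem $R^1f_*\cT_{X/S}$ is locally free, and so $Z$ is empty.
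\end{proof}

The first part of Theorem \ref{main} follows from \ref{vol}, \ref{local} and \ref{spread}. Cases 1--4 are checked in \S\ref{sex}. The following corollary applies in particular in case 1.

\begin{corollary}\label{finite}
Let $F$ be rigid in weight $2$, with $c_1(F)=0$ and $H^0(F,\cT_F)=0$. A family over a parabolic base having $F$ as a fibre is plurinegative if and only if it becomes a product after a finite \'etale base change.
\end{corollary}

\begin{proof}
The group ${\rm Aut}(F)$ is discrete. So a holomorphic $F$-bundle is the suspension of a homomorphism $\pi_1(S)\to{\rm Aut}(F)$, and it becomes a product on a finite \'etale cover exactly when the image is finite. A plurinegative family is such a bundle, and the image fixes a K\"ahler class by \ref{vol}. The stabilizer of a K\"ahler class has finitely many components [Li78], so the image is finite. Conversely, a finite group preserves a K\"ahler form on $F$, and this form defines a closed form $\omega$ on the suspension.
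\end{proof}

\section{Tori, Kummer and hyperk\"ahler manifolds.}\label{sex}

We use an observation of Voisin ([C06], Proposition 2.1). If a K\"ahler substructure $W$ has $W^{2,0}=0$, then by density it contains a rational K\"ahler class. The manifold is then projective, by Kodaira's theorem.

Let $T=V_\bR/\Lambda$ be a torus, with $V=\Lambda\otimes\bQ$ and complex structure $J$. Then $H^2(T,\bQ)$ is the space of alternating forms on $V$. Conjugation by the circle $e^{\vartheta J}$ splits $\End(V_\bC)$ into types $(-1,1)$, $(0,0)$ and $(1,-1)$. The product of two elements of type $(-1,1)$ is zero, and likewise for $(1,-1)$. The part of type $(-1,1)$ is $H^1(T,\cT_T)$. An element $v$ of it kills $W$ exactly when $w(vx,y)+w(x,vy)=0$ for all $w\in W$ and all $x,y$.

\begin{lemma}\label{tori}
Let $v\ne0$ kill a K\"ahler substructure $W$ of $H^2(T,\bQ)$. Let $\Gamma\subset GL(V)$ be a finite group which commutes with $J$ and $v$ and fixes each element of $W$. Then there exist a $\Gamma$-stable splitting $V=V_1\oplus V_2$ of rational Hodge structures, a number field $K\subset\End(V_1)$ commuting with $J$, and a $\bQ$-algebraic group $G\subset GL(V_1)$ with Lie algebra $\fg$, such that:

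1. $G$ commutes with $\Gamma$ and fixes each element of $W_1=W|_{V_1}$. The circle $e^{\vartheta J}$ normalizes $G(\bR)$, and $v$ restricts to a non-zero element $v_1\in\fg^{-1,1}$.

2. If $K$ is $\bQ$ or imaginary quadratic, then $W_1^{2,0}=0$.

3. If $\fg$ contains a non-zero rational nilpotent endomorphism, then $W_1^{2,0}=0$.
\end{lemma}

\begin{proof}
View alternating forms as maps $V\to V^*$. Let $a\in W_\bR$ be a K\"ahler class. By density, $W$ contains a non-degenerate element $w_0$. Let $A\subset\End(V)$ be the algebra generated by $\Gamma$ and $w_0^{-1}W$. It commutes with $v$.

The algebra $A_\bR$ is also generated by $\Gamma$ and $a^{-1}W_\bR$, since the inverse of an endomorphism is a polynomial in it. So $A_\bR$ is stable under conjugation by $e^{\vartheta J}$, and under taking adjoints for $a$. It is therefore stable under transposition for the scalar product $a(\cdot,J\cdot)$, and so is semi-simple. Its centre has only finitely many automorphisms, so the circle acts trivially on it.

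The simple factors of $A$ thus split $V$ into Hodge substructures, stable under $\Gamma$ and, after complexification, under $v$. Let $V_1$ be one on which $v\ne0$, and $V_2$ the sum of the others. Let $A_1\subset\End(V_1)$ be the corresponding simple factor, and $K$ its centre. Let $G$ be the group of automorphisms of $V_1$ which commute with $A_1$ and fix each element of $W_1$. Assertion 1 is then clear.

Write $V_{1,\bC}=\bigoplus V_\tau$ and $A_{1,\bC}=\prod A_\tau$, where $\tau$ runs over the embeddings $K\to\bC$. Each $A_\tau$ is a matrix algebra, stable under the circle. We claim:

\smallskip
$(*)$ {\it If a non-zero $x\in\End(V_\tau)$ of type $(-1,1)$ or $(1,-1)$ commutes with $A_\tau$, then $A_\tau$ commutes with $J$.}
\smallskip

Indeed, $\{y\in A_\tau:xy=0\}$ is a proper two-sided ideal, hence zero. So $A_\tau$ has no non-zero element of the type of $x$. The trace form is non-degenerate on $A_\tau$ and pairs opposite types, so $A_\tau$ has none of the opposite type either. This proves $(*)$.

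If $(*)$ applies to every $\tau$, then $a^{-1}W_\bR$ commutes with $J$ on $V_{1,\bR}$. Then $W_1$ consists of $J$-invariant forms, that is, $W_1^{2,0}=0$.

In assertion 2, $v_1$ provides $x$ for some $\tau$, and $\bar v_1$ does so for $\bar\tau$. There are no other embeddings.

In assertion 3, let $N\in\fg$ be rational, nilpotent and non-zero. It is $K$-linear, so it is non-zero on every $V_\tau$. Its three components lie in $\fg_\bC$. The one of type $(0,0)$ is real and skew-symmetric for $a(\cdot,J\cdot)$, hence semi-simple. So it cannot agree with $N$ on any $V_\tau$, and one of the other two components provides $x$.
\end{proof}

We shall also use the following remark. Let $T\times Y_1\times\dots\times Y_k$ be a product of a torus and of simply connected compact K\"ahler manifolds with $c_1=0$. The $Y_j$ have no holomorphic vector fields. By the K\"unneth formula, both $H^2$ and $H^1(\cT)$ are the direct sums of those of the factors. Hence:

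\smallskip
$(**)$ {\it If $v$ kills a K\"ahler substructure $W$ of the product, then the component of $v$ on each factor kills the restriction of $W$ to that factor, which is again a K\"ahler substructure.}
\medskip

\noindent{\bf End of the proof of Theorem \ref{main}:} Let $v$ kill a K\"ahler substructure $W$. We must show that $v=0$.

$\bullet$ Case 1. By $(**)$ we may assume $F$ irreducible. As $F$ is not projective, $W_\bC$ contains the symplectic form. Contraction with this form is an isomorphism $H^1(\cT_F)\to H^1(\Omega^1_F)$, so $v=0$.

$\bullet$ Case 2. If $F$ is irreducible in weight $2$, then $W^{2,0}=\wedge^2H^{1,0}$. View $v$ as a map $H^{1,0}\to H^{0,1}$. Then $v(x)\wedge y=v(y)\wedge x$ for all $x,y\in H^{1,0}$. Taking $x,y$ independent gives $v=0$.

If $\End(F)\otimes\bQ$ is $\bQ$ or imaginary quadratic, suppose $v\ne0$ and apply \ref{tori} with $\Gamma$ trivial. A field has no non-trivial idempotent, so $V_2=0$ and $K\subset\End(F)\otimes\bQ$. Hence $W^{2,0}=0$ and $F$ is projective, a contradiction.

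$\bullet$ Case 3. If $n=2$, then $F$ is a non-projective $K3$ surface and case 1 applies. Let $n\ge3$. Let $\hat T$ be the blow-up of the torus $T$ along the ideal $I$ of its $2$-torsion points, and let $E=\sum E_i\subset F$ be the branch divisor of $\hat T\to F$. We compute the part of $H^1(\hat T,\cT_{\hat T})$ invariant under $\pm1$ in two ways.

First, $H^1(\hat T,\cT_{\hat T})=H^1(T,I\otimes\cT_T)$. The involution acts by $-1$ on $\cT_T/I\cT_T$ and by $+1$ on $H^1(T,\cT_T)$. So the invariant part is $H^1(T,\cT_T)$. Secondly, the invariant part is $H^1(F,\cT_F(-\log E))$. This equals $H^1(F,\cT_F)$, because the normal bundles $\cO_{\bP^{n-1}}(-2)$ of the $E_i$ have no cohomology.

Thus $v$ comes from a class $v'\in H^1(T,\cT_T)$, by the Kummer construction in families. The splitting $H^2(F,\bQ)=H^2(T,\bQ)\oplus\bigoplus\bQ[E_i]$ holds in families, and contraction is the derivative of the period map. So $v'$ kills the projection $W'$ of $W$ to $H^2(T,\bQ)$. Take a K\"ahler form with class in $W_\bR$, pull it back to $\hat T$, push it forward to $T$, and average over translations. The result is a K\"ahler form with class in $W'_\bR$. By case 2, $v'=0$.

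$\bullet$ Case 4. Pull-back to a finite \'etale cover is injective on $H^1(\cT)$ and preserves K\"ahler substructures. We conclude by $(**)$ and cases 1 and 2.\hfill$\square$

\section{The converse when $c_1=0$.}\label{sconv}

We prove Theorem \ref{conv}. By Theorem \ref{main}, (a) implies (b). Restricting to the smooth fibres shows that (b) implies (c). Assume now that some $v\ne0$ kills a K\"ahler substructure $W$ of $H^2(F,\bQ)$. We shall construct a non-isotrivial fibration of a compact K\"ahler manifold with $F$ as a smooth fibre.

\begin{lemma}\label{split}
We can write $F=(F_1\times F_2)/\Gamma$, where $F_1,F_2$ have trivial canonical bundle and the finite group $\Gamma$ acts diagonally and freely, so that $v$ induces a non-zero $\Gamma$-invariant class $v_1\in H^1(F_1,\cT_{F_1})$ killing $W_1=W|_{F_1}$, and one of the following holds:

A. $W_1^{2,0}=0$.

B. $F_1=V_{1,\bR}/\Lambda_1$ is a torus, with a group $G$ as in \ref{tori}.1 whose Lie algebra has no non-zero rational nilpotent element.
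\end{lemma}

\begin{proof}
By [Be83], $F$ has a finite \'etale Galois cover $T\times\prod Y_j$. Here $T=V_\bR/\Lambda$ is a torus, and each $Y_j$ is either irreducible hyperk\"ahler, or simply connected with trivial canonical bundle and $h^{2,0}=0$. By uniqueness of the de Rham decomposition, the Galois group $\Gamma$ acts separately on $T$ and on $\prod Y_j$, and permutes the $Y_j$. It fixes the pull-backs of $v$ and of the elements of $W$.

Suppose that $v$ has a non-zero component on some $Y_j$. Let $F_1$ be the product of all such $Y_j$, and $F_2$ the product of the remaining factors. By $(**)$ and the argument of case 1 above, the restriction of $W$ to each factor of $F_1$ has no $(2,0)$-part. So A holds.

Otherwise $v$ comes from $T$. Apply \ref{tori} to the group of linear parts of $\Gamma$. The lattice $(\Lambda\cap V_1)\oplus(\Lambda\cap V_2)$ is a normal subgroup of finite index in $\pi_1(F)$. The corresponding cover is $F_1\times F_2$, with $F_1=V_{1,\bR}/(\Lambda\cap V_1)$. Its Galois group acts diagonally, with the same linear parts as before. By \ref{tori}.3, either A or B holds.
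\end{proof}

$\bullet$ {\it Case A.} The space $W_1$ contains an ample class $\ell$, fixed by $\Gamma$ and killed by $v_1$. The Kuranishi space of $F_1$ is smooth, because the canonical bundle is trivial ([Ti87], [To89]). If we construct it with a $\Gamma$-invariant metric, then $\Gamma$ acts on the Kuranishi family.

Let $m=\dim F_1$. A holomorphic volume form identifies the contraction $H^1(\cT_{F_1})\to H^2(\cO_{F_1})$ by $\ell$, up to sign, with the product $\ell:H^{m-1,1}\to H^{m,2}$. This map is onto, by the hard Lefschetz theorem. So the locus where $\ell$ keeps type $(1,1)$ is smooth, with the kernel of this map as tangent space. Its $\Gamma$-fixed locus is smooth too, and $v_1$ is tangent to it. We obtain a deformation of $F_1$ over a disc $\Delta$, with a fibrewise action of $\Gamma$ and Kodaira--Spencer class $v_1$, on which $\ell$ is the class of a line bundle $L$.

After shrinking $\Delta$, a high power of $\bigotimes_{\gamma\in\Gamma}\gamma^*L$ embeds this deformation equivariantly in $\bP^N\times\Delta$, for a linear action of $\Gamma$ on $\bP^N$. So $\Delta$ maps to an irreducible component $H$ of the $\Gamma$-fixed locus of the Hilbert scheme. Let $S\to H$ be a projective resolution, and let $S^\circ\subset S$ be the open set over which the universal family is smooth. Let $\cY\to S$ be a smooth projective $\Gamma$-equivariant compactification of the universal family over $S^\circ$.

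Over $S^\circ$, the fixed locus in $\cY$ of an element of $\Gamma$ is proper and submersive, so it meets all fibres or none. Hence $\Gamma$ acts freely on $\cY\times F_2$ over $S^\circ$. The quotient $(\cY\times F_2)/\Gamma$ is a compact K\"ahler space [Va89]. Resolving its singularities by blow-ups gives a compact K\"ahler manifold $X$ and a fibration $f:X\to S$, with $F$ as a smooth fibre.

If $f$ were isotrivial, all its fibres over $S^\circ$ would be isomorphic, by \ref{spread}. The induced deformation of $F$ over $\Delta$ would then be locally trivial [FG65]. But its Kodaira--Spencer class pulls back to $(v_1,0)\ne0$ on $F_1\times F_2$.

\medskip

$\bullet$ {\it Case B.} Let $a\in W_{1,\bR}$ be a K\"ahler class, viewed as a constant form. Let $\mathfrak S$ be the Siegel space of complex structures on $V_{1,\bR}$ for which $a$ is a K\"ahler form. The tautological family of tori over $\mathfrak S$ has underlying manifold $\mathfrak S\times(V_{1,\bR}/\Lambda_1)$, and its constant sections are holomorphic. So the sum of $a$ and of the invariant K\"ahler form of $\mathfrak S$ is a K\"ahler form on its total space.

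The group $G(\bR)\subset Sp(V_{1,\bR},a)$ is stable under the Cartan involution given by conjugation by $J$. It is therefore reductive, and the orbit $D=G(\bR)^0\cdot J$ is a closed totally geodesic submanifold of $\mathfrak S$. Since $e^{\vartheta J}$ normalizes $G(\bR)$, this submanifold is complex. Its holomorphic tangent space at $J$ is $\fg^{-1,1}$, which contains $v_1$.

The centre of $\fg_\bC$ is stable under the circle and consists of semi-simple endomorphisms, so it has type $(0,0)$. Thus $D$ is the symmetric space of the derived group $G'$ of $G^0$. A semi-simple $\bQ$-group without non-trivial rational unipotent elements has cocompact arithmetic subgroups [BH62]. This applies to $G'$.

The translation parts of the action of $\Gamma$ on $F_1$ define a class in the group cohomology $H^1(\Gamma,F_1)$, which is killed by $|\Gamma|$. So, after a change of origin, they are $d$-torsion points for some $d\ge3$. Let $\Pi$ be the group of elements of $G'(\bR)^0$ which preserve $\Lambda_1$ and act trivially on $\Lambda_1/d\Lambda_1$. It is a torsion-free arithmetic group, so $S=\Pi\backslash D$ is a compact complex manifold. Hence
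$$\cY=\Pi\backslash\big(D\times(V_{1,\bR}/\Lambda_1)\big)$$
is a compact K\"ahler manifold, and a family of tori over $S$.

The action of $\Gamma$ on $V_{1,\bR}/\Lambda_1$ commutes with $\Pi$, and is holomorphic for every complex structure in $D$. So $\Gamma$ acts holomorphically and freely on $\cY\times F_2$. The quotient $X$ is a compact K\"ahler manifold, and $X\to S$ is a family whose fibre at $J$ is $F$. The Kodaira--Spencer class of the tangent vector $v_1$ pulls back to $(v_1,0)\ne0$. By \ref{spread}, this fibration is not isotrivial. Theorem \ref{conv} is proved.\hfill$\square$

\section{Bibliography.}

\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[AGL23] D. Angella, V. Guedj, C. H. Lu. Plurisigned Hermitian metrics. Trans. Amer. Math. Soc. 376 (2023), 4631--4659.

[Be83] A. Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle. J. Differential Geom. 18 (1983), 755--782.

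[BH62] A. Borel, Harish-Chandra. Arithmetic subgroups of algebraic groups. Ann. of Math. 75 (1962), 485--535.

[C06] F. Campana. Isotrivialit\'e de certaines familles k\"ahl\'eriennes de vari\'et\'es non projectives. Math. Z. 252 (2006), 147--156.

[C26] F. Campana. Bogomolov decomposition and compact K\"ahler manifolds of algebraic dimension zero. arXiv:2605.19713.

[Ch14] I. Chiose. Obstructions to the existence of K\"ahler structures on compact complex manifolds. Proc. Amer. Math. Soc. 142 (2014), 3561--3568.

[Ch16] I. Chiose. The K\"ahler rank of compact complex manifolds. J. Geom. Anal. 26 (2016), 603--615.

[D71] P. Deligne. Th\'eorie de Hodge II. Publ. Math. IHES 40 (1971), 5--57.

[DP04] J.-P. Demailly, M. P\u aun. Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold. Ann. of Math. 159 (2004), 1247--1274.

[FG65] W. Fischer, H. Grauert. Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten. Nachr. Akad. Wiss. G\"ottingen (1965), 89--94.

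[FGV25] A. Fino, G. Grantcharov, M. Verbitsky. Special Hermitian structures on suspensions. Math. Ann. 392 (2025), 1099--1118.

[G70] P. Griffiths. Periods of integrals on algebraic manifolds III. Publ. Math. IHES 38 (1970), 125--180.

[KS60] K. Kodaira, D. C. Spencer. On deformations of complex analytic structures III. Ann. of Math. 71 (1960), 43--76.

[KV98] D. Kaledin, M. Verbitsky. Non-Hermitian Yang--Mills connections. Selecta Math. 4 (1998), 279--320.

[La99] A. Lamari. Courants k\"ahl\'eriens et surfaces compactes. Ann. Inst. Fourier 49 (1999), 263--285.

[Li78] D. Lieberman. Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds. LNM 670 (1978), 140--186.

[LS26] K. Liu, Y. Shen. Families of compact complex manifolds with a K\"ahler fibre. arXiv:2612.03350.

[MP07] R. Moosa, A. Pillay. Model theory and K\"ahler geometry. arXiv:math/0702468.

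[Mu69] D. Mumford. A note of Shimura's paper ``Discontinuous groups and abelian varieties''. Math. Ann. 181 (1969), 345--351.

[P16] D. Popovici. Sufficient bigness criterion for differences of two nef classes. Math. Ann. 364 (2016), 649--655.

[S73] W. Schmid. Variation of Hodge structure: the singularities of the period mapping. Invent. Math. 22 (1973), 211--319.

[Ti87] G. Tian. Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric. In: Mathematical aspects of string theory, World Scientific (1987), 629--646.

[To89] A. Todorov. The Weil--Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi--Yau) manifolds I. Comm. Math. Phys. 126 (1989), 325--346.

[Va89] J. Varouchas. K\"ahler spaces and proper open morphisms. Math. Ann. 283 (1989), 13--52.

[Ve14] M. Verbitsky. Rational curves and special metrics on twistor spaces. Geom. Topol. 18 (2014), 897--909.

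[Y78] S.-T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I. Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{document}
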